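# Critical points of ∫ g(det Du): Sobolev rigidity in the plane, and counterexamples in every higher dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guerra and Tione proved that planar Lipschitz critical points of $\int g(\det Du)$, with $g$ strictly convex, have constant Jacobian, and that Jacobians of approximate critical points converge strongly. We extend the constancy theorem to the natural Sobolev class and replace convexity by a sign condition. We then show that both of their theorems are false in every dimension $n\ge3$, already for $g(t)=t^2$.

## 1. Introduction

Let $g\in C^1(\mathbb R)$ and $h=g'-g'(0)$. We use the operator norm and the convention $\operatorname{cof}A=(\det A)A^{-T}$. By the Piola identity, the Euler–Lagrange system of $\int_\Omega g(\det Du)$ on a domain $\Omega\subset\mathbb R^n$ is
$$\operatorname{div}\big(h(\det Du)\operatorname{cof}Du\big)=0. \tag{1}$$

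### Previous results

For strictly convex $g$, the $C^1$ solutions of (1) have constant Jacobian [KMS, T, Y]. Tione [T] proved this for Lipschitz solutions with $\det Du\ge\delta>0$ in every dimension, and with $|\det Du|\ge\delta$ in the plane.

Yan [Y] treated certain Sobolev homeomorphisms and gave counterexamples in $W^{1,p}$ for $p<n/(n-1)$. He asked whether $h(\det Du)$ is constant for all $W^{1,n}$ solutions. He also asked whether a solution with boundary values $Ax$ must have mean stress $h(\det A)\operatorname{cof}A$.

The strongest results I know of are those of Guerra and Tione [GT], for $n=2$ and strictly convex $g$:

* Every Lipschitz solution has constant Jacobian and is a minimizer.
* Along weakly-$*$ convergent Lipschitz sequences of approximate solutions, the Jacobians converge strongly and the limit is a solution. This answers [KMS, Question 10].

To my knowledge, both statements were open for $n\ge3$.

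### New results

**Theorem A.** Let $n=2$ and $t\,h(t)\ge0$ for all $t$. Let $2\le p<\infty$, and let $u\in W^{1,p}_{\rm loc}(\Omega,\mathbb R^2)$ solve (1), with $h(\det Du)Du\in L^{p/(p-1)}_{\rm loc}$. Then $h(\det Du)$ is constant a.e.

This contains [GT, Theorem 1.1]. For $g(t)=t^2$ it covers all $W^{1,4}_{\rm loc}$ solutions. If $h(\det Du)$ is bounded, $W^{1,2}_{\rm loc}$ suffices. That exponent is sharp: the solution $(|x|^2-1)_+^{1/2}x/|x|$ from [Y] lies in $W^{1,p}_{\rm loc}$ for all $p<2$ and has Jacobian $1_{\{|x|>1\}}$.

For the main result, assume that for some $q\in(0,1]$ and $\Lambda\ge1$,
$$\Lambda^{-1}|t|^{1+q}\le t\,h(t)\le\Lambda|t|^{1+q}\qquad\text{for $t$ near }0. \tag{2}$$
This holds for every $g\in C^2$ with $g''(0)>0$, and for $g=|t|^p$ with $1<p\le2$.

**Theorem B.** Assume (2). Let $\Omega\subset\mathbb R^3$ be bounded and open, and let $v\in C^1(\mathbb R^3,\mathbb R^3)$ satisfy $\det Dv>0$ on $\overline\Omega$. There is $c>0$ such that, for every sufficiently small $a>0$, the map $u_0=av$ is the weak-$*$ limit in $W^{1,\infty}$ of exact weak solutions $u_j$ of (1) satisfying:

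1. $u_j=u_0$ on $\partial\Omega$;
2. $\liminf_j|B\cap\{\det Du_j=0\}|\ge|B|/2$ for every ball $B\subset\Omega$;
3. $\int_\Omega h(\det Du_j)\operatorname{cof}Du_j=c\int_\Omega\operatorname{cof}Du_0$.

**Corollary C.** Let $n\ge3$, let $\Omega\subset\mathbb R^n$ be a bounded domain, and let $g$ be strictly convex and satisfy (2). There are Lipschitz solutions $u_j\overset*\rightharpoonup u_0$ of (1), none of which has constant Jacobian or is a minimizer. Their Jacobians do not converge in $L^1$, and $u_0$ is not a solution.

Thus Yan's first question has a negative answer for $n\ge3$, even for $h(t)=t$ and Lipschitz maps. Item 3, with $u_0=Ax$ and $a$ small, answers his second question negatively for $n=3$. The construction uses both orientations. It does not decide the case $\det Du\ge0$, nor the case $g=|t|^p$ with $p>2$.

### Idea of the construction

We treat the pressure $\rho$ in $\operatorname{div}(\rho\operatorname{cof}Du)=0$ as an independent unknown. When $\rho\det Du\ge0$, this equation says roughly that $\sum_{u(x)=y}|\rho(x)|$ is constant, a fact exploited in [GT]. We replace one sheet of weight $c$ by $m$ sheets of weight about $c/m$, choosing $m$ so that $\rho=h(\det Du)$ on the new sheets.

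In three dimensions this can be done by folding a neighbourhood of a graph, and then collapsing the complement, creases included, onto the dual graph. Near the collapse the map is too degenerate for the step to be repeated. Section 5 repairs this with a self-similar map, in the spirit of the nested constructions of [HR]. The final iteration follows the pattern of convex integration [MS].

## 2. Proof of Theorem A

As in [GT], we truncate the pressure and apply a zero–one law. For bounded pressure, the truncation could also be obtained from the chain rule of Gusev and Korobkov [GK]. We give a direct argument that allows unbounded pressure.

Put $J=\det Du$ and $\rho=h(J)$. Equation (1) says that $\rho\,du_1$ and $\rho\,du_2$ are closed. Fix $a>0$. We claim that $1_{\{\rho>a\}}du_1$ is closed.

Locally, write $\rho\,du_1=dv$ with $v\in W^{1,p/(p-1)}$, and set $G=(u_1,v)$. Superscripts $\varepsilon$ denote mollification. By Hölder's inequality, $du_1^\varepsilon\wedge dv^\varepsilon\to du_1\wedge dv=0$ in $L^1_{\rm loc}$. Hence $\psi(G)\,du_1$ is closed for $\psi\in C_c^1(\mathbb R^2)$. By the monotone class theorem, it is closed for every bounded Borel $\psi$.

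For almost every small disc $B$ with a given centre, a subsequence of $G^\varepsilon|_{\partial B}$ converges in $W^{1,1}$, hence uniformly, to a rectifiable curve with image $\gamma$. Let $0\le\psi\in C_c^1(\mathbb R^2\setminus\gamma)$. The form $\arctan(u_2^\varepsilon)\,\psi(G^\varepsilon)\,dv^\varepsilon$ eventually vanishes on $\partial B$. Stokes' theorem gives, in the limit,
$$\int_B\frac{\psi(G)}{1+u_2^2}\,\rho J=0 .$$
Since $\rho J>0$ wherever $\rho\ne0$, we obtain $G\in\gamma$ a.e. on $B\cap\{\rho\ne0\}$.

Cover $\gamma$ by countably many $C^1$ arcs and an $\mathcal H^1$-null set. On the preimage of the null set, $\nabla u_1=0$ a.e. On the preimage of an arc, the range of $DG=(1,\rho)\otimes\nabla u_1$ is a.e. tangent to the arc. So, a.e. where $G\in\gamma$ and $\nabla u_1\neq0$, the number $\rho$ is the slope of $\gamma$ at $G$. Taking for $\psi$ the indicator of the points of $\gamma$ with slope in $(a,\infty)$ proves the claim.

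The same argument applies to $u_2$. Locally, therefore, $1_{\{\rho>a\}}Du=Dw$ for some $w\in W^{1,2}$. On $\{\rho>a\}$ we have $J\ge\delta$ for some $\delta>0$, so
$$|Dw|^2\le K\det Dw,\qquad K=1+|Du|^2/\delta\in L^1 .$$
A nonconstant planar $W^{1,2}$ map satisfying such an inequality is open and discrete [IS] and has positive Jacobian a.e. [KM]. Thus $\{\rho>a\}$ is locally null or of full measure, and by connectedness the same holds in $\Omega$. After a reflection, this also applies to $\{\rho<-a\}$. Since $a>0$ is arbitrary, $\rho$ is constant. ∎

## 3. Pairs, slots and fillings

From now on the dimension is three, and $\mathbb R^3=\mathbb R\times\mathbb C$ has coordinates $(\xi,z)$. *Piecewise smooth* means $C^1$ on an open set of full measure.

We use the *disc theorem* [H, Ch. 8]: two equally long finite lists of disjoint, orientation-preserving smooth embeddings of a closed disc into a planar domain differ by a compactly supported isotopy.

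For an invertible matrix with singular values $a_1\ge a_2\ge a_3$, put
$$E(A)=\frac{|\operatorname{cof}A|^2}{|\det A|}=|\det A|\,|A^{-1}|^2=\frac{a_1a_2}{a_3}.$$
Then $|A|\le E(A)$ and $E(AB)\le E(A)E(B)$. Write $E[f]$ for the essential supremum of $E(Df)$ over the set where $Df$ is invertible.

Let $u$ be locally Lipschitz with values in $\mathbb R^3$, and let $\rho$ be a bounded measurable function.

* A point is *null* if $\det Du=0$ and $\rho\operatorname{cof}Du=0$ there.
* A point is *regular* if, near it, $u$ is $C^1$, $\rho$ is constant and $\rho\det Du>0$.
* We call $(u,\rho)$ a *pair* if almost every point is null or regular.
* A pair is *balanced* if $\operatorname{div}(\rho\operatorname{cof}Du)=0$.

For an integer $R\ge2$, to be fixed in Section 5, define
$$Z=\mathbb R\times\mathbb R\times(\mathbb R/2\pi R\mathbb Z),\qquad Z_0=\{0\le t\le2\},\qquad S(\xi,t,\theta)=(\xi,\,t_+\mathrm e^{i\theta/R}).$$
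A *filling* is a balanced pair $(T,\sigma)$ on $Z$ such that:

* $|\sigma|\le1$, and $(T,\sigma)=(S,1)$ outside $Z_0$;
* on $Z_0$, the map $T$ is Lipschitz and $T(\xi,t,\theta)\in[\xi-2,\xi+2]\times\{|z|\le2\}$.

For example, $(S,1)$ is a filling.

A *slot* of a pair $(u,\rho)$ is a compact set $V$ on which $\rho$ is a constant $c$ and $u=f\circ S\circ\phi$, where, for some $\ell\ge3$:

* $\phi:V\to Z_0\cap\{|\xi|\le2\ell\}$ is a finite covering, locally bi-Lipschitz and piecewise smooth, with $c\det D\phi>0$;
* $f$ is Lipschitz on $\mathbb R\times\{|z|\le2\}$, constant on each of $\{\xi\ge\ell\}$ and $\{\xi\le-\ell\}$, and piecewise smooth with positive Jacobian in between.

To *fill* the slot with $(T,\sigma)$ is to replace $(u,\rho)$ on $V$ by $(f\circ T\circ\phi,\ c\,\sigma\circ\phi)$.

**Lemma 3.1.** Filling a slot of a balanced pair gives a balanced pair.

*Proof.* The values on $\partial V$ are unchanged, and almost every point is still null or regular. Extend $f$ to a Lipschitz map of $\mathbb R^3$.

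The field $\sigma\operatorname{cof}D(f\circ T)$ is divergence free. For smooth $f$, this follows by testing the equation for $T$ with $\varphi\,W(T)$, where $W$ is a row of $\operatorname{cof}Df$, so that $\operatorname{div}W=0$. For Lipschitz $f$, mollify and pass to the limit. This is allowed because $T$ is a local diffeomorphism at regular points, and null points do not contribute.

Hence $\mathcal M=\sigma\operatorname{cof}D(f\circ T)-\operatorname{cof}D(f\circ S)$ is divergence free on $Z$. It vanishes outside $Z_0\cap\{|\xi|\le\ell+2\}$. For a test function $\varphi$, the function $\varphi_*(y)=\sum_{\phi(x)=y}\varphi(x)$ is Lipschitz on $\phi(V)$ and has a compactly supported Lipschitz extension. Therefore
$$\int_V(\mathcal M\circ\phi)\operatorname{cof}D\phi\,\nabla\varphi=\pm\int_Z\mathcal M\nabla\varphi_*=0. \qquad ∎$$

We shall fill countably many disjoint slots at once. They will be locally finite off a closed null set, with $\|Df\|_\infty\|D\phi\|_\infty$ uniformly bounded. The changes in $u$ are then uniformly Lipschitz with disjoint supports, and the changes in $\rho\operatorname{cof}Du$ are summable in $L^1_{\rm loc}$. So the lemma still applies.

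## 4. Folding, collapsing and rounding

Let $U$ be the cube $(-1,1)^3$ or the prism $\mathbb R\times(-1,1)^2$. Tile $U$ by the maximal closed dyadic cubes whose side is at most their distance from $\partial U$. A *face* is a two-dimensional intersection of two cubes.

Let $\Gamma$ be the graph formed by the cube edges, subdivided at all corners. Let $\Gamma^*$ be the dual graph, which joins the centre of each cube to the centres of its faces.

An edge $e$ of $\Gamma$, the centre of a face containing $e$, and the centre of a cube containing that face span a tetrahedron. These tetrahedra triangulate $U$. Those containing $e$ form the *star* of $e$. The star is the join of $e$ with a closed polygon in $\Gamma^*$, called the *link* of $e$.

Up to translation and dilation there are only finitely many local configurations. Constants $C$ depend only on this geometry and on the numbers $\varepsilon,d$ below, which are fixed before all other parameters. All our self-maps of $U$ move points by at most a multiple of the local cube size, and we extend them by the identity.

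Put
$$N_\varepsilon=\bigcup_{I\text{ an edge of }\Gamma^*}\{x:\operatorname{dist}(x,I)<\varepsilon|I|\}.$$
For small $\varepsilon$, these convex sets meet only when their edges share a vertex, and $\Gamma^*\hookrightarrow N_\varepsilon$ is a homotopy equivalence.

### 4.1 Folding

Choose *generic* orthonormal coordinates $x_1,x_2,x_3$: no edge of $\Gamma^*$ is orthogonal to $\mathbf e_3$, and neither $\mathbf e_1$ nor $\mathbf e_2$ lies in the span of two edge directions.

**Lemma 4.1.** Let $\{i,i'\}=\{1,2\}$ and let $\varepsilon>0$ be small. There is $N=N_{\varepsilon'}\subset N_\varepsilon$ with the following property. For every odd $m$ and real $\mu\ge m$, there are Lipschitz maps $F,w_1,\dots,w_m$ that map $N_\varepsilon$ into itself, equal the identity elsewhere, and satisfy:

(a) $F\circ w_j=\mathrm{id}$ on $N$, and $F^{-1}(N)$ is the disjoint union of the open sets $w_j(N)$.

(b) On $w_j(N)$, the map $F$ is piecewise smooth, $\det DF=(-1)^{j-1}\mu$ and $|(DF)^{-1}|\le C$. In particular $E(DF)\le C\mu$ there.

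(c) Everywhere, $F(x)-x$ is parallel to $\mathbf e_i$, $|DF|\le C\mu$ and $|\partial_{i'}F|\le C$.

*Proof.* Take $i=2$, call $\mathbf e_2$ vertical, and write $\hat x=(x_1,x_3)$. Choose $\varepsilon\gg\varepsilon_1\gg\varepsilon_2\gg\varepsilon_3\gg\varepsilon'$. Let $\ell_a$ be the length of the shortest edge at a vertex $a$ of $\Gamma^*$.

For an edge $I=[a,a']$ with $a_3<a_3'$, define continuous functions $k_I,l_I$ of $x_3$ by
$$(k_I,l_I)=\begin{cases}(a_2,\ \varepsilon_1\ell_a)&\text{if }x_3\le a_3+\varepsilon_2\ell_a,\\ (a_2',\ \varepsilon_1\ell_{a'})&\text{if }x_3\ge a_3'-\varepsilon_2\ell_{a'},\end{cases}$$
with affine interpolation in between. Put
$$\tau_I=\frac{x_2-k_I}{l_I},\qquad \delta_I=\frac{\operatorname{dist}(\hat x,\hat I)}{\varepsilon_3|I|},\qquad \mathcal T_I=\{|\tau_I|\le1,\ \delta_I\le2\}.$$

The tubes $\mathcal T_I$ lie in $N_\varepsilon$, and tubes of disjoint edges are disjoint. The projections of two edges at $a$ make an angle bounded below. Their tubes therefore meet only where $|\hat x-\hat a|\le\varepsilon_2\ell_a$, and there the functions $k,l,\tau$ of the two edges agree.

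So the union of the tubes is a disjoint union of vertical segments, along each of which $\tau$ runs through $[-1,1]$. On each segment, $l$ is constant, and so is $\chi=\max_I\min\{1,2-\delta_I\}$, the maximum being over the tubes containing that segment. We have
$$\partial_1\tau=0,\qquad |\nabla(\chi l)|+l|\nabla\tau|\le C,$$
and $\chi=1$, $|\tau|<1/4$ on $N$.

For a Lipschitz map $\zeta:[-1,1]\to[-1,1]$ fixing $\pm1$, set
$$F_\zeta(x)=x+\chi\,l\,\big(\zeta(\tau)-\tau\big)\mathbf e_2$$
on the tubes, and $F_\zeta(x)=x$ elsewhere. This map is Lipschitz and preserves every segment.

Let $\zeta$ traverse $[-1,1]$ exactly $m$ times, with slopes $\mu,-\mu,\dots,\mu$, and then stay equal to $1$. Let $\zeta_j$ agree on $[-\frac12,\frac12]$ with the inverse of the $j$-th branch. Then $F=F_\zeta$ and $w_j=F_{\zeta_j}$ satisfy (a)–(c). ∎

**Lemma 4.2.** Let $F,w_j$ be as in Lemma 4.1, or compositions of such maps that still satisfy (a). Let $(v,\sigma)$ be a balanced pair such that $v(U\setminus N)$ lies in countably many rectifiable curves. Let $c_j\neq0$ have the sign of $\det DF$ on $w_j(N)$. Define
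$$\rho=c_j\,\sigma\circ F\ \text{ on }w_j(N),\qquad \rho=0\ \text{ on the rest of }U,\qquad \rho=\sigma\sum_j|c_j|\ \text{ outside }U.$$
Then $(v\circ F,\rho)$ is a balanced pair.

*Proof.* The set $U\setminus F^{-1}(N)$ is mapped into a null set, so almost all its points are null. The field $\mathcal M=\sigma\operatorname{cof}Dv$ vanishes a.e. on $U\setminus N$. Changing variables on each $w_j(N)$ gives
$$\int\rho\operatorname{cof}D(v\circ F)\,\nabla\varphi=\sum_j|c_j|\int\mathcal M\,\nabla(\varphi\circ w_j)=0. \qquad ∎$$

**Lemma 4.3.** Take $\mu=m$ in Lemma 4.1. Given an edge $I$ of $\Gamma^*$ and a parity-preserving permutation of $\{1,\dots,m\}$, one can modify $F$ in the middle third of $\mathcal T_I$ so that:

* $F$ is still Lipschitz and maps this middle third into itself;
* $F^{-1}(N)\to N$ is a locally bi-Lipschitz, piecewise smooth covering whose sheets undergo the given permutation along $I$.

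The constants depend only on $m$.

*Proof.* In the middle third use coordinates $(\omega,x_3)$, where $\operatorname{Re}\omega$ is the signed version of $\delta_I$ and $\operatorname{Im}\omega=\tau_I$. Then $F(\omega,x_3)=(\psi(\omega),x_3)$, where $\psi$ is a self-map of $\mathcal B=[-2,2]\times[-1,1]$ fixing the boundary.

Here $N$ lies over $D=\{|\omega|\le\frac12\}$. The set $\psi^{-1}(D)$ consists of $m$ disjoint ellipses. Two ellipses of the same parity differ by a translation that leaves the values of $\psi$ unchanged. By the disc theorem there is an isotopy $\iota_s$ of $\mathcal B$, fixed near the boundary, with $\iota_0=\mathrm{id}$, such that $\iota_1^{-1}$ permutes the ellipses by these translations in the required way.

The quotient $(\psi\circ\iota_1)/\psi$, defined as $1$ on the ellipses, is Lipschitz and nowhere zero. It therefore equals $\mathrm e^{\varpi}$, where $\varpi=0$ on $\partial\mathcal B$ and $\varpi$ is a constant in $2\pi i\mathbb Z$ on each ellipse.

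As $x_3$ crosses the middle third, run first through $\psi\circ\iota_s$, with $s$ going from $0$ to $1$. Then run through $\mathrm e^{s\varpi}\psi$, with $s$ going from $1$ to $0$, composed with the nearest-point projection onto $\mathcal B$.

During the second stage the ellipses are mapped onto $D$ with an added rotation. Outside them,
$$|\mathrm e^{s\varpi}\psi|=|\psi|^{1-s}|\psi\circ\iota_1|^s>\tfrac12 ,$$
so no other preimages of $D$ appear. ∎

### 4.2 Collapsing

Let $\Sigma=\{|\xi|+|z|\le1\}$ and write $z=r\mathrm e^{i\theta}$. Parametrize the star of $e=[o_e-a_e,o_e+a_e]$ by
$$\Theta_e(\xi,r\mathrm e^{i\theta})=o_e+\xi a_e+r\gamma_e(\theta).$$
Here $o_e+\gamma_e$ is a piecewise affine parametrization of the link, chosen so that $\det(a_e,\gamma_e,\gamma_e')$ is a positive constant. Then $\Theta_e$ has constant Jacobian, and $\Theta_e/|e|$ is uniformly bi-Lipschitz.

On the meridian triangle of $\Sigma$ use the coordinates
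$$y_1=\xi/d,\qquad y_2=3-(1-|\xi|-r)/d .$$
Let $\mathcal R=[-3,3]\times[-1,3]$. Let $N'$ be the union, over all stars, of the images under $\Theta_e$ of the solid of revolution of $\mathcal R$. Given $N$, fix $d<1/20$ so small that $N'\subset N$.

For every $L\ge1$ there is a diffeomorphism $(y_1,y_2)\mapsto(s,t)$ of the plane, compactly supported in the interior of $\mathcal R$, such that
$$D(Ls,\ t/L)\text{ has singular values in }[C^{-1},C]\quad\text{on }\{|s|\le2,\ 0\le t\le2\}. \tag{3}$$
To see this, draw in $\mathcal R$ a smooth serpentine arc with about $L$ parallel runs, whose spacing and turning radii are comparable to $1/L$. Rescaled normal coordinates along it embed $[-2,2]\times[0,2]$ as a ribbon of length comparable to $L$ and width comparable to $1/L$. The disc theorem extends this embedding, and we take the inverse.

Let $0<\lambda,\eta\le1/4$. Define continuous piecewise affine functions $\alpha,\beta$ by the following nodes:

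* $\alpha$ is odd, $\alpha(\frac12)=1-\eta$, and $\alpha=1$ on $[1,\infty)$;
* $\beta=0$ on $(-\infty,0]$, $\beta(2)=2\lambda$, and $\beta(3)=1$.

Set
$$\Psi_0(\xi,r\mathrm e^{i\theta})=\big(\alpha(s),\ (1-|\alpha(s)|)\,\beta(t)\,\mathrm e^{i\theta}\big).$$
For $r\le\frac12$ the second component vanishes. There we replace the first component by $2r\,\alpha(\xi/d)+(1-2r)\xi/(1-r)$. This leaves the values on $\partial\Sigma$ unchanged and makes $\Psi_0$ fix the axis pointwise.

Define $\Psi=\Theta_e\circ\Psi_0\circ\Theta_e^{-1}$ on each star. On $\partial\Sigma$ we have $(s,t)=(\xi/d,3)$. Thus $\Psi$ acts by one and the same rule on every segment from an endpoint of an edge to a point of its link, and the definitions on adjacent stars agree.

The map $\Psi$ is Lipschitz. It maps each simplex into itself, fixes $\Gamma$ pointwise, and sends $U\setminus N'$ into $\Gamma$. Each star contains three regions, outside whose closures $\Psi$ takes values in $e$.

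* On the *core* $\{|s|<\frac12,\ 2<t<3\}$, the map $\Psi$ is bi-Lipschitz.
* On the *tips* $\{\frac12<|s|<1,\ 2<t<3\}$, we have $\Psi_0=(\pm1,0)+2\eta(1-|s|)\big(\mp1,\beta(t)\mathrm e^{i\theta}\big)$. The singular values are comparable to $\eta$, $\eta(1-|s|)$, $\eta(1-|s|)$, so
$$E(D\Psi)\le C(L,\lambda)\,\eta. \tag{4}$$
* On the *slot* $V_e=\{|s|\le2,\ 0\le t\le2\}$, we have $\Psi=\Theta_e\circ f_0\circ S\circ\phi_e$, where
$$\phi_e=(L^2s,\ t,\ R\theta),\qquad f_0(\xi,z)=\big(\alpha(\xi/L^2),\ \lambda(1-|\alpha(\xi/L^2)|)\,z\big).$$

For $L\ge R$, (3) gives
$$|D\phi_e|\le CL/|e|,\qquad E[\phi_e]\le CL^2/(R|e|). \tag{5}$$

### 4.3 Rounding

We shall compose $\Psi$ with very anisotropic maps $P$. The next lemma makes the slot estimates independent of that anisotropy.

Use a similarity to choose coordinates in which $e=[-1,1]\times\{0\}$. Assume that, in the original scale, $|DP|\le1$ and $\det DP$ is a positive constant. Assume also that $DP(\xi,0)$ is smooth up to the endpoints, and that
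$$DP(\xi,z)-DP(\xi,0)=O\big(|z|/(1-|\xi|)\big).$$
All bounds are to be uniform over the edges considered.

**Lemma 4.4.** There is a volume-preserving, piecewise smooth, bi-Lipschitz self-map $\Xi$ of the star with the following properties. It is the identity on $e$, on $N$ and on the boundary of the star, and its bi-Lipschitz constant depends only on $P$. For $\lambda\le\lambda_0(P,L)$ and all $\eta$, the map $f_e=P\circ\Xi\circ\Theta_e\circ f_0$ satisfies
$$\|Df_e\|_\infty\le E[f_e]\le C|e|L^{-2}, \tag{6}$$
with $C$ independent of $P$.

*Proof.* Let $\mathbf e$ be the unit direction of $e$. Let $M(\xi)$ be the restriction of $DP(\xi,0)$ to $\mathbf e^\perp$, followed by orthogonal projection onto $(DP\,\mathbf e)^\perp$. There is a trace-free symmetric matrix $X(\xi)$, smooth in $\xi$, for which $M\mathrm e^{X}$ is conformal.

Cut off the quadratic Hamiltonian of the field $z\mapsto X(\xi)z$ inside the unit disc, and let $\Xi_\xi$ be the time-one map of its flow. This map preserves area and equals $\mathrm e^{X(\xi)}$ near $0$. For a small fixed $c_1$, set
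$$\Xi(\xi,z)=\big(\xi,\ \varrho\,\Xi_\xi(z/\varrho)\big),\qquad \varrho=c_1(1-\xi^2). \tag{7}$$
This has all the asserted properties except possibly (6).

Write $A^\sharp=\operatorname{cof}A/\sqrt{|\det A|}$. This operation is multiplicative, and $E(A)=|A^\sharp|^2$. For $|\xi|<L^2$, put $k=L^{-2}\alpha'\le2L^{-2}$ and $\nu=\lambda(1-|\alpha|)/k\le\lambda L^2$. Then
$$Df_0=k\begin{pmatrix}1&0\\O(\lambda)&\nu\,\mathrm{Id}\end{pmatrix},\qquad (Df_0)^\sharp=\sqrt k\begin{pmatrix}\nu&O(\lambda)\\0&\mathrm{Id}\end{pmatrix}.$$
So $k^{-1/2}(Df_0)^\sharp\to\operatorname{diag}(0,1,1)$ uniformly as $\lambda\to0$.

Next, $(D\Theta_e)^\sharp$ maps $\{0\}\times\mathbb C$ into $\mathbf e^\perp$ and has squared norm at most $C|e|$.

Finally, let $A=D(P\circ\Xi)(\xi,0)$. Conformality gives $|A^\sharp v|^2=|A\mathbf e|\,|v|^2\le|v|^2$ for $v\perp\mathbf e$. The image of $\Theta_e\circ f_0$ lies in $\{|z|\le C\lambda(1-|\xi|)\}$, and there $D(P\circ\Xi)-A\to0$ uniformly as $\lambda\to0$. Multiplying the three factors proves (6). ∎

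## 5. A good filling

For the trivial filling, $E(DS)=R/t$ is unbounded. The following proposition is the main step.

**Proposition 5.1.** Given $q\in(0,1]$, there are $R$, $K$ and a filling $(T,\sigma)$ such that $|DT|\le K$ a.e. in $Z_0$ and, at almost every regular point of $Z_0$,
$$|\sigma|\,E(DT)\le K,\qquad |\det DT|^q\le K|\sigma|. \tag{8}$$

*Proof.* We construct a filling that satisfies these bounds outside its own slots, and then insert it into itself repeatedly. Let $b$ be a large integer, let $m=2b+1$, and let $R$ be a large multiple of $b(b+1)$.

**Step 1: a multivalued planar map.** For $k\in\{b,b+1\}$, let $W_k(r\mathrm e^{i\theta})=r\mathrm e^{ik\theta}$. By the disc theorem, choose a diffeomorphism $H_k$ of $\mathbb C$ with
$$H_k(z)=z\ \text{ for }|z|\ge\tfrac23,\qquad H_k(z)=W_k(\tfrac14+z)\ \text{ near }0,\qquad H_k(\tfrac12)=0 .$$
Let $\mathcal S_k=\{(z,y):W_k(y)=H_k(W_k(z))\}$. The projection $\pi(z,y)=z$ is a $k$-sheeted cover, branched only over the points $\frac12\mathrm e^{2\pi ij/k}$. It is trivial over $\{|z|<\frac12\}$. It is also trivial over $\{|z|\ge\frac23\}$, where its sheets are $y=\mathrm e^{2\pi ij/k}z$.

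Define $Y=y$ over $\{|z|\le\frac23\}$. On the $j$-th outer sheet, define $Y=\mathrm e^{2\pi ij\chi(|z|)/k}z$, where $\chi$ decreases smoothly from $1$ to $0$ on $[\frac23,\frac34]$ and then vanishes. The continuous map $Y$ has three properties:

* Its local branches are piecewise smooth and orientation preserving, with singular values in $[C(b)^{-1},C(b)]$.
* $Y=z$ for $|z|\ge\frac34$.
* Near $z=0$ its branches are
$$Y=\mathrm e^{2\pi ij/k}\big(\tfrac14+W_k(z)\big). \tag{9}$$

The $k$-fold winding in (9) will produce the gain. Put $\mathcal S=\mathcal S_{b+1}\sqcup\mathcal S_b$.

**Step 2: collapse on a cover.** Let $X$ be the $R$-fold cover of $\mathbb R\times\mathbb C$ branched along the axis. It has cylindrical coordinates $(\xi,r,\theta)$ with $\theta\in\mathbb R/2\pi R\mathbb Z$, and it carries the lifted metric. Then $S=P\circ\Pi$, where
$$\Pi:Z\to X,\quad \Pi(\xi,t,\theta)=(\xi,t_+,\theta),\qquad\qquad P(\xi,r,\theta)=(\xi,r\mathrm e^{i\theta/R}).$$

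Take the prism $U$, a fold $F$ with $\mu=m$, and the collapse $\Psi$ with $L=R$ and $\eta=\frac14$. The sets $N,N'$ do not depend on $b$ or $R$. Lift all these objects to $X$, keeping their names. The star of an edge on the axis lifts to a single star whose angular variable has period $2\pi R$. Every other star lifts to $R$ copies.

The derivative $DP$ is a smooth function of $\theta$ alone, with singular values $1,1,1/R$. An edge not on the axis is either radial or at distance at least $\frac12$ from the axis. So Lemma 4.4 defines $\Xi$ on all these stars.

For an edge on the axis, $\Theta_e=o_e+(\xi/4,\ r\gamma(\theta))$, where $\gamma$ parametrizes a square centred at $0$. On this star we define $\Xi$ by lifting (7), with $\Xi_\xi$ replaced by one fixed piecewise smooth bi-Lipschitz map. We choose that map to be the identity outside the unit disc and to straighten the small squares into circles, so that
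$$P\circ\Xi\circ\Theta_e(\xi,r,\theta)=o_e+(\xi/4,\ r\mathrm e^{i\theta/R})\quad\text{when }r/(1-|\xi|)\text{ is small}. \tag{10}$$

Let $\widetilde X\to X$ be the pull-back of $\mathbb R\times\mathcal S\to\mathbb R\times\mathbb C$ under the homeomorphism $P\circ\Xi$. Let $\mathcal Y:\widetilde X\to\mathbb R^3$ be the lift of $P\circ\Xi$ followed by $(\xi,Y)$.

Because $b(b+1)$ divides $R$, all branch lines lie over the line $z=\frac12$ of the prism, and that line belongs to $\Gamma$. So $\widetilde X$ inherits the triangulation. Since $\Psi$ preserves every simplex, it lifts simplex by simplex to a map $\widetilde\Psi$. Put
$$v=\mathcal Y\circ\widetilde\Psi,\qquad v_0=P\circ\Xi\circ\Psi .$$
Over all stars sufficiently close to $\partial U$, every branch of $v$ equals $v_0$.

The components over the sets $V_e$ are slots of $(v,1)$. Take $\lambda$ small in terms of $b$ and $R$. We estimate these slots.

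*Edges off the axis.* If $e$ is not a branch edge, use $\phi=\phi_e$, and let $f$ be $f_e$ followed by a branch of $(\xi,Y)$. On a component branched with degree $k$, use $\phi=(R^2s,t,R\theta/k)$ with $\theta$ taken modulo $2\pi k$. In that case let $f$ be the lift of $f_e(\xi,W_k(z))$ to $\mathbb R\times\mathcal S$, followed by $(\xi,Y)$. In both cases (5) and (6) give
$$E[f]\,E[\phi]\le C(b)/R. \tag{11}$$

*Edges on the axis.* By (9) and (10), we may take $\phi=(R^2s,t,k\theta)$, which is a $k$-fold covering. Then $f$ is $f_0$ followed by an affine map with singular values $1,1,\frac14$. Hence
$$E[f]\le CR^{-2},\qquad \|D\phi\|_\infty\le CR,\qquad E[\phi]\le CR^2/b, \tag{12}$$
with $C$ independent of $b$ and $R$.

**Step 3: realizing the cover by a fold.** Label the points of $\widetilde X$ over each vertex of $\Gamma^*$ by $1,\dots,m$, giving the odd labels to $\mathcal S_{b+1}$. Use fixed trivializations for the labels in $\{r<\frac12\}$ and in $\{r>\frac23\}$.

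Each edge of $\Gamma^*$ now determines a parity-preserving permutation. Where this permutation is nontrivial, modify $F$ by Lemma 4.3. No modification occurs near $\partial U$. None occurs in the tubes of the links of axis edges, because those links lie in $\{r\le\sqrt2/4\}$.

The coverings $F^{-1}(N)\to N$ and $\widetilde X|_N\to N$ are now isomorphic over $\Gamma^*$, hence over $N$. Let $\widetilde F:F^{-1}(N)\to\widetilde X|_N$ be the isomorphism.

Choose a smooth $\xi$-periodic function $\vartheta:U\to[0,1]$, equal to $1$ near $N'$ and supported in $N$. Define
$$u=v_0\circ F+(\vartheta\circ F)\,\big(v\circ\widetilde F-v_0\circ F\big).$$
Let $\rho=m^{-1}\operatorname{sign}\det DF$ on $F^{-1}(N')$, let $\rho=0$ on the rest of $U$, and let $\rho=1$ outside $U$.

The second term in $u$ vanishes near $\partial U$, so $u$ is Lipschitz. On $F^{-1}(N')$ we have $u=v\circ\widetilde F$. On the rest of $U$, the value of $u$ lies on a segment from $P(x)$ to $\mathcal Y(\tilde x)$, where $x\in\Gamma$ and $\tilde x$ lies over $x$. These segments fill only countably many Lipschitz surfaces, so $\det Du=0$ a.e. there. Thus $(u,\rho)$ is a pair.

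We check that it is balanced.

* On $F^{-1}(N)$, the field $\rho\operatorname{cof}Du$ equals $\pm m^{-1}\operatorname{cof}D(v\circ\widetilde F)$, with a locally constant sign. Indeed, both sides vanish off $F^{-1}(N')$. The Piola identity applies.
* On the open set $U\setminus F^{-1}(N')$, which contains a neighbourhood of the axis, the field is zero.
* Near $\partial U$ and outside $U$, the computation of Lemma 4.2 applies to $(v_0,1)$ with $c_j=(-1)^{j-1}/m$.

Moreover $u=P$ on the axis and outside $U$. Inside $U$, the map $u$ changes $\xi$ by less than $2$ and takes values in $\{|z|\le2\}$. Therefore
$$(T_1,\sigma_1)=(u\circ\Pi,\ \rho\circ\Pi),\qquad\text{with }\sigma_1=1\text{ for }t\le0,$$
is a filling.

**Step 4: contraction.** The slots of $T_1$ come from those of Step 2 by composing $\phi$ with $\widetilde F\circ\Pi$. Their weights are $\pm1/m$. On them, $\Pi$ is locally bi-Lipschitz with an absolute constant.

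For edges off the axis, (11) persists with a new $C(b)$. For edges on the axis, $F$ is unmodified, so $|DF|\le Cm$ and $E(DF)\le Cm$. By (12), the new charts then satisfy
$$\|Df\|_\infty\|D\phi\|_\infty\le\frac{Cm}R,\qquad \frac1m\,E[f]\,E[\phi]\le\frac Cb .$$
Choose first $b$ and then $R$ so large that every slot of $T_1$ satisfies
$$\|Df\|_\infty\|D\phi\|_\infty\le m^{-1/q},\qquad m^{-1}E[f]\,E[\phi]\le1. \tag{13}$$

Choose $K$ to bound $|DS|$ and $|DT_1|$ on $Z_0$, and so that $(T_1,\sigma_1)$ satisfies (8) outside its slots. This is possible because the remaining regular points of $Z_0$ come from cores, from tips, where (4) holds, or from outside $U$, where $T_1=S$ and $t\ge1$.

**Step 5: iteration.** Put $(T_0,\sigma_0)=(S,1)$. Obtain $(T_{k+1},\sigma_{k+1})$ by filling every slot of $T_1$ with $(T_k,\sigma_k)$. By Lemma 3.1 these are balanced pairs. They are fillings, because the values in a slot remain in the image of its map $f$.

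Let $Z_{k+1}$ be the union of the sets $\phi^{-1}(Z_k)$ over the slots of $T_1$. The sets $Z_k$ decrease, and each differs from its closure by a null set. By (13) and induction:

* $|DT_k|\le K$ on $Z_0$, and $(T_k,\sigma_k)$ satisfies (8) outside $Z_k$;
* for $l\ge k$, we have $(T_l,\sigma_l)=(T_k,\sigma_k)$ outside $Z_k$;
* for $l\ge k$, we have $|DT_l|\le Km^{-k}$ and $|\sigma_l|\le m^{-k}$ a.e. on $Z_k$.

So $T_k$, $DT_k$ and $\sigma_k$ converge in $L^\infty(Z_0)$, and the limit satisfies the divergence equation. Almost every point of $\bigcap_kZ_k$ is null. Near almost every other point the sequence is eventually constant. The limit is the required filling. ∎

## 6. The replacement step

Modify $h$ away from $0$ so that it is continuous and (2) holds on all of $\mathbb R$. Section 7 explains why this is harmless. Fix $R$, $K$ and the filling from Proposition 5.1.

Given constants $c_0\in(0,1)$ and $M>0$, call $(A,c)$ *admissible* if
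$$c\det A>0,\qquad |c|\le c_0,\qquad |A|<1,\qquad |c|\,E(A)<1,\qquad M|\det A|^q<|c|. \tag{14}$$
For fixed $c$, this is an open condition on $A$.

**Proposition 6.1.** There are $c_0$, $M$ and $K_*\ge1$ with the following property. For every admissible $(A,c)$ there are a parallelepiped $O$ and a balanced pair $(u,\rho)$ on $\mathbb R^3$ such that:

* $(u,\rho)=(Ax,c)$ outside $O$, and $|Du|\le K_*$, $|\rho|\le|c|$;
* at least half of $O$ consists of null points;
* almost every other point of $O$ either satisfies $\rho=h(\det Du)$, or is regular with $(Du,\rho)$ admissible.

*Proof.* Let $U$ be the cube, rotated so that the standard coordinates are generic. Apply Lemma 4.1 with $i=1$ and a small $\varepsilon$, obtaining $\varepsilon'$. Apply it again with $i=2$ and with $\varepsilon'$ in place of $\varepsilon$, obtaining $N$. We may assume $|N|\le|U|/2$.

In this proof $C$ may also depend on $\Lambda$ and $q$. The parameters are chosen in the order $L,\delta,\lambda,\eta$. Here $L\ge R$ is large and $\delta\in(0,1)$ is small, in terms of $C$ and $K$ only.

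**Step 1: two model maps.** We first adjust $\Psi$ so that its Jacobian is constant on the cores.

In the coordinates $(s,t)\in[-\frac12,\frac12]\times[2,3]$, both the volume of the core and the pulled-back volume of its image have positive Lipschitz densities. By Dacorogna and Moser [DM], a positive Hölder density of mean one on a closed disc is the Jacobian of a $C^1$ diffeomorphism fixing the boundary. A radial bi-Lipschitz map of constant Jacobian transfers this result to a rectangle.

Apply it to both normalized densities. This gives a bi-Lipschitz reparametrization of $(s,t)$ on the core, fixing its boundary, after which $\det D\Psi=\kappa$ on every core. The image of the core occupies the fraction $(1-\eta^3)(1-4\lambda^2)$ of its star, so $\kappa\ge\frac12$.

Let $P$ be either $\mathrm{Id}$ or $\operatorname{diag}(1,1,\delta)$, and take $\Xi$ from Lemma 4.4. Fill all slots of $(P\circ\Xi\circ\Psi,\,1)$ with the good filling. Call the resulting balanced pair $(v,\sigma)$.

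On the cores, $\sigma=1$ and $\det Dv=\kappa\det P$. At almost every other regular point of $U$ we can arrange that
$$|Dv|\le CK/L,\qquad |\sigma|\,E(Dv)\le CK,\qquad |\det Dv|^q<\Lambda^{-2}\delta^q|\sigma|. \tag{15}$$
In the slots, the first two bounds follow from (5), (6) and Proposition 5.1. The third follows from (8) for small $\lambda$, since $|\det Df_e|\,|\det D\phi_e|\le C(L)\lambda^2$. In the tips, all three follow from (4) by then taking $\eta$ small.

We use the same $\lambda,\eta$ for both choices of $P$, and set
$$c_0=\delta^2,\qquad M=\Lambda\kappa^q .$$

**Step 2: choosing the sheets.** After orthogonal changes of variables, we may assume that $c>0$ and $A=\operatorname{diag}(a_1,a_2,a_3)$ with $1>a_1\ge a_2\ge a_3>0$. A reflection replaces $h(t)$ by $-h(-t)$, which satisfies the same bounds. Put $J=\det A$.

Choose $P=\operatorname{diag}(1,1,\delta)$ if $a_3\le\delta a_2$, and $P=\mathrm{Id}$ otherwise. Then $Q=P^{-1}A=\operatorname{diag}(a_1,a_2,a_3')$ with $a_3'\le a_2$. In the first case $E(Q)=\delta E(A)$, and in the second $E(Q)\le1/\delta$. In both cases,
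$$c\,E(Q)\le\delta. \tag{16}$$

Define $\nu$ by $\Lambda\nu^{1+q}(\kappa J)^q=c$. By (14), we have $\nu>1$ and $J>c(a_1a_2)^2$. Since $q\le1$,
$$\nu^{1+q}\le2c^{1-q}(a_1a_2)^{-2q}\le2(a_1a_2)^{-1-q}.$$
We can therefore write $\nu=\nu_1\nu_2$ with $1\le\nu_i\le2/a_i$. Let $m_i$ be the largest odd integer not exceeding $\nu_i$, and put $m=m_1m_2$. Then $\nu/9\le m\le\nu$.

By (2), the continuous function
$$\mu\longmapsto\tfrac{m+1}2\,|h(\kappa\mu J)|+\tfrac{m-1}2\,|h(-\kappa\mu J)|$$
is at most $c$ at $\mu=m$, and at least $c$ at $\mu=(9\Lambda^2)^{1/q}\nu$. Choose $\mu$ between these values at which it equals $c$. Set $\mu_1=m_1$ and $\mu_2=\mu/m_1$. Then
$$m_i\le\mu_i\le C/a_i,\qquad \mu\le Cm .$$

Let $F_i$ be the fold in direction $\mathbf e_i$ with parameters $m_i,\mu_i$, and put $F=F_2\circ F_1$. Over $N$, this map has $(m+1)/2$ sheets of Jacobian $\mu$ and $(m-1)/2$ sheets of Jacobian $-\mu$. Give them the weights $c_j=h(\pm\kappa\mu J)$ accordingly. Then $\sum_j|c_j|=c$ and $|c_j|\le Cc/m$.

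Lemma 4.1(c), applied to difference quotients, gives
$$|\partial_1F|\le C\mu_1,\qquad |\partial_2F|\le C\mu_2,\qquad |\partial_3F|\le C(\mu_1+\mu_2).$$
Consequently $B=DF\,Q$ satisfies $|B|\le C$ a.e. On the $j$-th sheet, (16) and (2) also give
$$|c_j|\,E(B)\le C\delta,\qquad M|\det B|^q\le\Lambda^2\delta^{-q}|c_j|. \tag{17}$$
These constants $C$ do not depend on $L,\delta,\lambda,\eta$, because we used only $\kappa\ge\frac12$.

**Step 3: conclusion.** Apply Lemma 4.2 to $(v,\sigma)$, $F$ and the weights $c_j$, and precompose with $Q$. This gives a balanced pair with $u(x)=v(F(Qx))$, equal to $(Ax,c)$ outside $O=Q^{-1}U$.

We have $|\rho|\le c$ and $|Du|\le C\operatorname{Lip}(v)$. There are only two model maps $v$, so this defines $K_*$. Since $|F^{-1}(N)|=m|N|/\mu\le|U|/2$, at least half of $O$ is null.

On the $j$-th sheet over a core, $\det Du=\pm\kappa\mu J$, and so $\rho=c_j=h(\det Du)$.

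At the remaining regular points, $(Du,\rho)=(Dv\,B,\ \sigma c_j)$. By (15) and (17),
$$|Du|\le CK/L,\qquad |\rho|\,E(Du)\le CK\delta,\qquad M|\det Du|^q<|\rho| .$$
These states are admissible once $L>CK$ and $\delta<1/(CK)$. ∎

## 7. Proofs of Theorem B and Corollary C

**Proof of Theorem B.** Choose $c\in(0,c_0]$ so small that $cE(Dv)<1$ on $\overline\Omega$, and so that $|h(t)|\le c$ forces $t$ into the interval where $h$ was not modified. For small $a$, the state $(Du_0,c)$ is admissible throughout $\Omega$.

Fix $\varepsilon>0$. Starting from $(u^0,\rho^0)=(u_0,c)$ and $\Omega_0=\Omega$, we construct balanced pairs $(u^k,\rho^k)$ and decreasing open sets $\Omega_k$ such that:

* $|Du^k|\le K_*$ and $|\rho^k|\le c$;
* every point of $\Omega_k$ is regular and has an admissible state;
* almost every point of $\Omega\setminus\Omega_k$ is null or satisfies $\rho^k=h(\det Du^k)$.

Given stage $k$, cover at least half of $\Omega_k$ by finitely many disjoint small closed balls contained in it. On each ball, use a cut-off function to replace $u^k$ by its first-order Taylor polynomial on the concentric ball of half the radius. For small enough balls this change is small in $C^1$, so it preserves admissibility. It preserves balance by the Piola identity, since $\rho^k$ is constant on each ball.

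Next, cover at least half of each inner ball by finitely many disjoint small homothetic copies of the corresponding $O$. Insert the rescaled and translated pairs of Proposition 6.1. We take all diameters below $\varepsilon$, and so small that $\|u^{k+1}-u^k\|_\infty\le2^{-k-1}\varepsilon$.

Let $\Omega_{k+1}$ be the set of points of $\Omega_k$ that are now regular and admissible. At least $1/64$ of $\Omega_k$ has become null, so $|\Omega_{k+1}|\le\frac{63}{64}|\Omega_k|$.

The maps $u^k$ converge uniformly to a Lipschitz map $u$ with $u=u_0$ on $\partial\Omega$, $\|u-u_0\|_\infty\le\varepsilon$ and $|Du|\le K_*$. At almost every point, $(Du^k,\rho^k)$ is eventually constant. Its limit $(Du,\rho)$ satisfies
$$\rho\operatorname{cof}Du=h(\det Du)\operatorname{cof}Du\quad\text{a.e.},$$
because both sides vanish at null points. Also $|h(\det Du)|\le c$, so only the unmodified part of $h$ is used.

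Each field $\rho^k\operatorname{cof}Du^k-c\operatorname{cof}Du_0$ is divergence free and compactly supported in $\Omega$, and hence has zero integral. Dominated convergence gives (1) and item 3.

Finally, almost every point leaves the sets $\Omega_k$ inside one of the inserted copies. In each copy, at least half of the points that leave are null. Let $B\subset\Omega$ be a ball, and let $B'$ be the concentric ball with radius smaller by $\varepsilon$. Summing over all copies that meet $B'$ gives
$$|B\cap\{\det Du=0\}|\ge|B'|/2 .$$
Taking $\varepsilon=1/j$ completes the proof. ∎

**Proof of Corollary C.** Apply Theorem B to $v(x)=(\mathrm e^{x_1},x_2,x_3)$, on a ball containing the projection of $\Omega$ to $\mathbb R^3$. Extend the maps to $(u_j(x'),x'')$, where $x''\in\mathbb R^{n-3}$. The stress is block diagonal and independent of $x''$, so (1) still holds.

The Jacobians $J_j$ converge weakly-$*$ to $a^3\mathrm e^{x_1}>0$. By item 2, they vanish on subsets of $\Omega$ whose measures are bounded below for large $j$. So they do not converge in $L^1$. After discarding finitely many terms, each $J_j$ is zero on one set of positive measure and nonzero on another.

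A Lipschitz minimizer is stationary under inner variations, which forces $g'(J)J-g(J)$ to be constant (see [T]). By strict convexity, $g'(t)t-g(t)>-g(0)$ for $t\ne0$. Hence no $u_j$ is a minimizer.

The first row of the stress of the limit is $a^2h(a^3\mathrm e^{x_1})\mathbf e_1$. Since $h$ is strictly increasing, this row is not divergence free, so the limit is not a solution. ∎
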